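\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\tm}{T_{max}}
\newcommand{\io}{\int_\Omega}
\begin{document}
\title{On global smooth solutions to Kolmogorov's two-dimensional turbulence model
with large data and strongly varying frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper deals with Kolmogorov's two-equation model of turbulence,
\[
\left\{\begin{array}{l}
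u_t+(u\cdot\nabla)u+\nabla P=\nu\nabla\cdot\big(\frac k\omega\D u\big),\qquad\nabla\cdot u=0,\\[1mm]
\omega_t+u\cdot\nabla\omega=\alpha_1\nabla\cdot\big(\frac k\omega\nabla\omega\big)-\alpha_2\omega^2,\\[1mm]
k_t+u\cdot\nabla k=\alpha_3\nabla\cdot\big(\frac k\omega\nabla k\big)+\alpha_4\frac k\omega|\D u|^2-k\omega,
\end{array}\right.
\]
on the two-dimensional torus. It is shown that smooth initial data with $\omega_0>0$ and $k_0>0$
give rise to a global smooth solution if the turbulent Prandtl numbers $\nu/\alpha_1$ and $\nu/\alpha_3$
lie below a positive threshold. The threshold depends only on an upper bound for
$\max\omega_0/\min\omega_0$, which may be arbitrarily large. No restriction is placed on the size of $u_0$ or $k_0$.

The proof uses localized functionals which couple a small power of $k$ to a suitable function of $\omega$.
They show that spatial variations of the eddy viscosity $k/\omega$ force a certain quantity to grow,
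while the energy balance limits this growth. A maximum principle in position and length scale then yields
a H\"older bound for $u$.\\[5pt]
{\bf Keywords:} turbulence, $k$-$\omega$ model, global existence, large data, H\"older regularity\\
{\bf MSC (2020):} 35Q35 (primary); 76F60, 35B65, 35K59 (secondary)
\end{abstract}

\section{Introduction}
In 1942, Kolmogorov proposed to describe fully developed turbulence by coupling the equations for the mean
flow to evolution equations for two scalar characteristics of the fluctuations (\cite{Kol}; see \cite{Spa}
for a translation). In the notation of \cite{MN,CFS}, his system is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t+(u\cdot\nabla)u+\nabla P=\nu\nabla\cdot(\mu\D u),\qquad\nabla\cdot u=0,\quad & x\in\Omega,\ t>0,\\[1mm]
\omega_t+u\cdot\nabla\omega=\alpha_1\nabla\cdot(\mu\nabla\omega)-\alpha_2\omega^2, & x\in\Omega,\ t>0,\\[1mm]
k_t+u\cdot\nabla k=\alpha_3\nabla\cdot(\mu\nabla k)+\alpha_4\mu|\D u|^2-k\omega, & x\in\Omega,\ t>0,
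\end{array}\right.
\end{equation}
with positive constants $\nu,\alpha_1,\dots,\alpha_4$ and
\[
\mu:=\frac k\omega,\qquad \D u:=\frac12\big(\nabla u+(\nabla u)^T\big).
\]
Here $u$ and $P$ are the {\it mean velocity} and pressure, $k$ is the {\it turbulent kinetic energy}, and
$\omega$ is the {\it mean frequency} of the fluctuations. All three diffusion processes are governed by the
{\it eddy viscosity} $\mu$, and their relative strengths are measured by the {\it turbulent Prandtl numbers}
$\nu/\alpha_1$ and $\nu/\alpha_3$. The term $\alpha_4\mu|\D u|^2$ transfers the energy lost by the mean flow to
the fluctuations. System \eqref{0} is the ancestor of the $k$-$\omega$ models used in engineering (\cite{Wil}).

The mathematical theory of \eqref{0} is much younger than the model. Global weak solutions for large data in three
dimensions were constructed by Mielke and Naumann in the periodic case (\cite{MN}) and by Bul\'{\i}\v{c}ek and
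M\'alek in bounded domains (\cite{BM}). Regular solutions exist locally in time by results of Kosewski and Kubica
(\cite{KK1}), of Kosewski (\cite{Kos}), and of Cuvillier, Fanelli and Salguero (\cite{CFS}). The last two works
cover all dimensions $d\ge2$. Kosewski and Kubica also obtained global strong solutions under a smallness
condition on the data (\cite{KK2}). In the opposite direction, Fanelli and Granero-Belinch\'on found finite-time
singularities in a one-dimensional reduction when $k_0$ is allowed to vanish (\cite{FG}).

Whether large solutions with positive $k$ and $\omega$ stay smooth is left open by these works, even in two
dimensions. The difficulty there lies in the viscous term. The natural estimates control the source
$\mu|\D u|^2$ only in $L^1$, so they give neither an upper bound nor a modulus of continuity for $\mu$. The
pressure rules out a maximum principle for $u$. Moreover, parabolic systems with rough coefficients can develop
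singularities in the plane even if they are uniformly parabolic (\cite{Moo}).

A second difficulty arises when $\omega$ is far from constant. Then $1/\omega$ is a rough coefficient of large
contrast in all three equations. Its own equation contains the operator $\nabla\cdot(k\nabla\ln\omega)$ of
logarithmic diffusion, which in the plane is the critical case of fast diffusion (\cite{Vaz}). We know of no
result which excludes blow-up when the velocity is large and the frequency varies substantially.

\medskip\noindent{\bf Main results.}\quad
We shall exclude blow-up in this situation for small turbulent Prandtl numbers. Let
$\Omega:=\R^2/(2\pi\mathbb{Z})^2$, and supplement \eqref{0} with
\begin{equation}\label{0i}
(u,\omega,k)(\cdot,0)=(u_0,\omega_0,k_0),
\end{equation}
where
\begin{equation}\label{init}
\left\{\begin{array}{ll}
u_0\in C^\infty(\Omega;\R^2) & \mbox{with }\nabla\cdot u_0=0,\\[1mm]
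\omega_0,k_0\in C^\infty(\Omega) & \mbox{with $\omega_0>0$ and $k_0>0$ in }\Omega.
\end{array}\right.
\end{equation}

\begin{theo}\label{theo1}
For each $\Lambda\ge1$ there exists $\eps_\star(\Lambda)>0$ with the following property. Let
$\nu,\alpha_1,\dots,\alpha_4$ be positive and such that
\begin{equation}\label{Pr}
\nu\le\eps_\star(\Lambda)\cdot\min\{\alpha_1,\alpha_3\}.
\end{equation}
Then for all initial data satisfying \eqref{init} and
\begin{equation}\label{La}
\max_\Omega\omega_0\le\Lambda\min_\Omega\omega_0,
\end{equation}
the problem \eqref{0}, \eqref{0i} has a global solution with $u,P,\omega,k\in C^\infty(\Omega\times[0,\infty))$
and $\omega,k>0$. It is unique in this class, up to addition of functions of $t$ to $P$.
\end{theo}

Since $\Lambda$ is arbitrary, no initial datum from \eqref{init} is left out:

\begin{cor}
Let $\alpha_1,\alpha_3>0$, and let $\omega_0\in C^\infty(\Omega)$ be positive. Then there exists $\nu_0>0$ such
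that \eqref{0}, \eqref{0i} has a global smooth solution for all $\nu\in(0,\nu_0]$, all $\alpha_2,\alpha_4>0$, and all
$u_0$ and $k_0$ as in \eqref{init}.
\end{cor}

We stress the limits of these statements. The number $\eps_\star(\Lambda)$ produced by our proof is very small,
and it tends to zero as $\Lambda\to\infty$. We do not decide whether a threshold independent of $\Lambda$ exists,
and Prandtl numbers of order one remain out of reach.

\medskip\noindent{\bf Outline.}\quad
Section \ref{sec2} collects the local theory and the elementary bounds. In Section \ref{sec3} we study weighted
integrals of $F=k^pe^{q(z-\beta z^2/2)}$, where $z$ is a normalized logarithm of $\omega$ and $p,q$ are small.
Products of small powers of two unknowns are a known source of gradient estimates for taxis systems with
singular sensitivity (\cite{Win,RW}). We combine this technique with Moser's logarithmic testing (\cite{Mos}) and
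with logarithmic cut-off functions. The main new point is the identity \eqref{square}, which allows for any value
of $\Lambda$. The outcome is a function $\F(x,r,t)$ which varies only logarithmically with the position $x$ and
the length scale $r$, and which grows in time unless $\mu$ is almost constant at distances of order $r$ from $x$.

In Section \ref{sec4} we use $\F$ as a weight in a H\"older norm of $u$, and we examine the point at which this
norm is attained. This step is related to the modulus of continuity method of \cite{KNV}. Section \ref{sec5}
derives boundedness of $k$ and completes the proof of Theorem \ref{theo1}.

\section{Local solutions and elementary bounds}\label{sec2}
We begin with a version of the local theory from \cite{CFS} for smooth data.

\begin{lem}\label{lem_loc}
Assume \eqref{init}. Then there exist $\tm\in(0,\infty]$ and a unique smooth solution of \eqref{0}, \eqref{0i} in
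$\Omega\times[0,\tm)$ such that
\begin{equation}\label{cmp}
\omega_-(t)\le\omega(x,t)\le\omega_+(t)\qquad\mbox{and}\qquad k(x,t)\ge e^{-t\max\omega_0}\min k_0,
\end{equation}
where $\omega_\pm'=-\alpha_2\omega_\pm^2$, $\omega_-(0)=\min\omega_0$ and $\omega_+(0)=\max\omega_0$. Moreover,
\begin{equation}\label{ext}
\mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\|(u,\omega,k)(\cdot,t)\|_{H^4(\Omega)}=\infty.
\end{equation}
\end{lem}
\proof
By \cite[Theorems 1.1 and 1.2]{CFS}, for each $s>2$ there is a unique local solution with
$(u,\omega,\sqrt k)$ bounded in $H^s(\Omega)$. Its lifespan is bounded from below in terms of the initial $H^s$ norm
and of positive upper and lower bounds for $\omega_0$. The continuation criterion given there shows that the $H^s$
norm stays bounded on any finite time interval on which $(u,\omega,\sqrt k)$ is bounded in $W^{2,\infty}(\Omega)$.
As $H^4(\Omega)\hookrightarrow W^{2,\infty}(\Omega)$, the maximal existence time is the same for all $s\ge4$, and so
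the solution is smooth. The comparison principle gives \eqref{cmp}, which allows us to replace $\sqrt k$ by $k$ in
\eqref{ext}.
\qed

From now on we assume \eqref{init} and \eqref{La}, and we suppose for contradiction that
\[
T:=\tm<\infty.
\]
Functions on $\Omega$ are identified with periodic functions on $\R^2$. It is essential to distinguish two kinds of
constants. Those named $c,c_i,L,L_i$ depend at most on $\Lambda$ and on the auxiliary parameters indicated. Those named
$C,C_i$ may in addition depend on the coefficients in \eqref{0}, on the initial data and on $T$.

\begin{lem}\label{lem_bas}
We have $\omega_+\le\Lambda\omega_-$ on $[0,T)$. There exist $\mu_\star>0$ and $C>0$ such that $\mu\ge\mu_\star$ in
$\Omega\times[0,T)$ and
\begin{equation}\label{en}
\sup_{t\in(0,T)}\io k(\cdot,t)+\int_0^T\!\!\io|\nabla u|^2\le C.
\end{equation}
\end{lem}
\proof
The first two claims follow from $\omega_\pm(t)=\omega_\pm(0)/(1+\alpha_2\omega_\pm(0)t)$ and \eqref{cmp}. For
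\eqref{en} we combine
\[
\frac12\frac d{dt}\io|u|^2+\nu\io\mu|\D u|^2=0\qquad\mbox{and}\qquad\frac d{dt}\io k\le\alpha_4\io\mu|\D u|^2
\]
with the identity $\io|\nabla u|^2=2\io|\D u|^2$.
\qed

\section{Estimates for $\nabla\mu$ obtained from functionals coupling $k$ and $\omega$}\label{sec3}
The aim of this section is Lemma \ref{lem_grow}, which bounds the local variation of $\mu$ by the time derivative of
a slowly varying quantity. We fix
\begin{equation}\label{par}
\beta:=\frac1{1+\ln^2\Lambda},\quad A:=\frac{16}\beta,\quad\eta:=\frac\beta{48},\quad
\sigma:=\eta\min\{\alpha_1,\alpha_3\},\quad p:=\frac\sigma{\alpha_3},\quad q:=\frac\sigma{\alpha_1},
\end{equation}
so that $p,q\in(0,\eta]$, and we let
\[
z:=\ln\frac\omega{\omega_-(t)},\qquad\psi:=1-\beta z,\qquad F:=k^p\,e^{q(z-\frac\beta2z^2)}.
\]
Since $0\le z\le\ln\Lambda$ by Lemma \ref{lem_bas}, we have
\begin{equation}\label{Fk}
\tfrac12\le\psi\le1,\qquad(1-\psi)^2\le\beta\qquad\mbox{and}\qquad k^p\le F\le\Lambda k^p.
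\end{equation}
We write $D_t$ for the material derivative $\partial_t+u\cdot\nabla$ in the original variables.

The following notation refers to a given triple $(x,r,t)\in\R^2\times(0,\infty)\times[0,T)$. Integrals in this
section are taken with respect to $y$, over $\R^2$ unless indicated otherwise. In them, functions such as
$k,\mu,F$ and $D_tF$ are evaluated at $(x+ry,t)$, and $\nabla$ is the gradient with respect to $y$. We put
$B:=\{|y|<1\}$, $\ly:=\max\{1,|y|\}$ and
\[
X:=\nabla\ln k,\qquad Y:=\nabla\ln\omega,\qquad v(y):=u(x+ry,t)-u(x,t),
\]
as well as
\begin{equation}\label{mE}
m:=\frac1\pi\int_B\mu,\qquad\E:=\int e^{-|y|}|\nabla\mu|,\qquad[v]:=\sup_{y\in\R^2}\frac{|v(y)|}{\ly}.
\end{equation}
Note that $\nabla\mu=\mu(X-Y)$ and $|\nabla\ln F|\le\eta(|X|+|Y|)$. Finally, for a function $f$ of $(x,r,t)$ we set
$\dot f:=\partial_tf+u(x,t)\cdot\nabla_xf$.

\subsection{A weighted inequality for $D_t\ln F$}
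Our weights are high powers of functions which are subharmonic up to a small defect in $B$. That this defect can be
made small is a feature of the plane.

\begin{lem}\label{lem_w}
For each $\eps\in(0,1)$ there exist $\vp_\eps\in W^{2,\infty}(\R^2)$ and $L(\eps)\ge1$ such that
$Z_\eps:=\nabla\ln\vp_\eps$ satisfies
\begin{gather}
\Delta\ln\vp_\eps\ge-\tfrac1A|Z_\eps|^2-\eps{\bf 1}_B\qquad\mbox{a.e.~in }\R^2,\label{w1}\\
\tfrac12\ly^{-A}\le\vp_\eps\le L(\eps)\ly^{-A},\qquad|Z_\eps|\le A\ly^{-1},\qquad
|\Delta\vp_\eps|\le L(\eps)\vp_\eps\qquad\mbox{a.e.~in }\R^2,\label{w2}\\
L(\eps)|Z_\eps|\ge\ly^{-1}\qquad\mbox{in }\R^2\setminus B.\label{w3}
\end{gather}
\end{lem}
\proof
With $a:=\frac\eps{4A}$ and $N:=\exp(\frac1a-\frac32)$, let $\vp_\eps:=\ell^A$, where
\[
\ell(y):=\left\{\begin{array}{ll}
1-\frac a2|y|^2, & |y|\le1,\\[1mm]
1-\frac a2-a\ln|y|, & 1\le|y|\le N,\\[1mm]
aN/|y|, & |y|\ge N.
\end{array}\right.
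\]
Then $\ell\in C^1(\R^2)\cap W^{2,\infty}(\R^2)$. In $B$ we have $\Delta\ell=-2a$ and $\ell\ge\frac12$, while
$\Delta\ell\ge0$ outside $B$. Thus \eqref{w1} follows from
$\Delta\ln\vp_\eps=A\frac{\Delta\ell}\ell-\frac1A|Z_\eps|^2$. The other claims result from the explicit formula, since
$\vp_\eps\ge1-\frac{Aa}2\ge\frac12$ in $B$ and $a\le|y||\nabla\ell|/\ell\le1$ outside $B$.
\qed

In the next lemma the mixed term $X\cdot Z$ cancels, and the remaining quadratic form is positive definite whatever
the size of $\Lambda$. For the pure product $k^p\omega^q$, that is, for $\beta=0$, this form would be
$|X|^2+|Y-Z|^2$, which is only semidefinite.

\begin{lem}\label{lem_key}
Let $\eps\in(0,1)$, $\vp:=\vp_\eps$ and $Z:=Z_\eps$. Let $w$ be a positive smooth periodic function with
$|\nabla\ln w|\le\eta(|X|+|Y|)$. Then
\[
\frac{r^2}\sigma\int\vp w\,D_t\ln F\ge\frac\beta8\int\vp w\mu\big(|X|^2+|Y|^2+|Z|^2\big)
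-\eps\int_B\vp w\mu-Cr^2\int\vp w,
\]
where $C$ is independent of $w$ and of $(x,r,t)$.
\end{lem}
\proof
From \eqref{0} we obtain
\[
r^2D_t\ln k\ge\alpha_3\big\{\nabla\cdot(\mu X)+\mu|X|^2\big\}-r^2\omega,\qquad
r^2D_tz=\alpha_1\big\{\nabla\cdot(\mu Y)+\mu|Y|^2\big\}-\alpha_2r^2(\omega-\omega_-).
\]
As $D_t\ln F=pD_t\ln k+q\psi D_tz$ and $\nabla\psi=-\beta Y$, it follows that
\[
\frac{r^2}\sigma D_t\ln F\ge\nabla\cdot\big(\mu(X+\psi Y)\big)+\mu|X|^2+(\psi+\beta)\mu|Y|^2-Cr^2.
\]
We multiply by $\vp w$ and integrate by parts. With $V:=\nabla\ln w$, we then add the identity
\[
0=\int\nabla\cdot(w\mu\nabla\vp)=\int\vp w\mu\Big\{(X-Y+V)\cdot Z+|Z|^2+\Delta\ln\vp\Big\}.
\]
Both steps are justified by \eqref{w2}. The result is
\begin{equation}\label{key1}
\frac{r^2}\sigma\int\vp w\,D_t\ln F\ge\int\vp w\mu\Big\{\mathcal Q+V\cdot(Z-X-\psi Y)+\Delta\ln\vp\Big\}-Cr^2\int\vp w,
\end{equation}
where
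\begin{align}
\mathcal Q&:=|X|^2+(\psi+\beta)|Y|^2-(1+\psi)Y\cdot Z+|Z|^2\nonumber\\
&\phantom{:}=|X|^2+\Big|Z-\frac{1+\psi}2Y\Big|^2+\Big(\beta-\frac{(1-\psi)^2}4\Big)|Y|^2.\label{square}
\end{align}
By \eqref{Fk}, the last coefficient is at least $\frac{3\beta}4$, and $|Z|^2\le2|Z-\frac{1+\psi}2Y|^2+2|Y|^2$. Hence
$\mathcal Q\ge\frac\beta4\Sigma$ with $\Sigma:=|X|^2+|Y|^2+|Z|^2$. Furthermore,
\[
|V\cdot(Z-X-\psi Y)|\le3\eta\Sigma=\frac\beta{16}\Sigma\qquad\mbox{and}\qquad
\Delta\ln\vp\ge-\frac\beta{16}\Sigma-\eps{\bf 1}_B
\]
by \eqref{par} and \eqref{w1}. Inserting these bounds into \eqref{key1} proves the claim.
\qed

\subsection{A functional which varies slowly with position and scale}
Given parameters $\eps_1,\eps_2,\theta\in(0,1)$, we write $\vp_i:=\vp_{\eps_i}$, noting that $\vp_i\le1$, and define
\begin{equation}\label{defF}
\kappa(x,r,t):=\int\vp_1F,\qquad\F(x,r,t):=\ln\kappa+\int\vp_2\ln(F+\theta\kappa).
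\end{equation}
By \eqref{w2}, these are $C^1$ functions of $(x,r,t)$. With
\[
\lambda:=\frac F{F+\theta\kappa}\qquad\mbox{and}\qquad n:=1+\int\vp_2(1-\lambda)\in\big[1,1+\|\vp_2\|_{L^1}\big],
\]
the derivative of $\F$ with respect to $F$ in a direction $f=f(y)$ is
\begin{equation}\label{dF}
d\F[f]=\frac n\kappa\int\vp_1f+\int\vp_2\lambda\frac fF.
\end{equation}
The truncation at the level $\theta\kappa$ makes $\F$ insensitive to regions where $k$ is comparatively small. This
is the reason for the following properties.

\begin{lem}\label{lem_slow}
There exists $L_1=L_1(\eps_1,\eps_2,\theta)$ such that for all $x,x'\in\R^2$, $r,r'>0$ and $t\in[0,T)$,
\begin{gather}
\F(x',r',t)-\F(x,r,t)\le L_1\ln\Big(\frac r{r'}+\frac{r'}r+\frac{|x-x'|}r\Big),\label{s1}\\
-C\le\F(x,r,t)\le C+L_1\ln\max\Big\{1,\frac1r\Big\},\label{s2}\\
|r\partial_r\F|\le L_1\qquad\mbox{and}\qquad\big|\dot\F-d\F[D_tF]\big|\le L_1\frac{[v]}r.\label{s3}
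\end{gather}
\end{lem}
\proof
Here $c$ may depend on $\eps_1,\eps_2$ and $\theta$. The function $H:=\ln(\frac F\kappa+\theta)$ satisfies
$\ln\theta\le H\le\frac F\kappa$, and $\vp_2\le c\vp_1$ by \eqref{w2}. Therefore
\begin{equation}\label{s4}
\F=\big(1+\|\vp_2\|_{L^1}\big)\ln\kappa+\int\vp_2H\qquad\mbox{with}\qquad\int\vp_2|H|\le c.
\end{equation}
Let $R\ge2$ be the argument of the logarithm in \eqref{s1}. Then
$\langle\frac{\xi-x}r\rangle\le R\langle\frac{\xi-x'}{r'}\rangle$ for all $\xi\in\R^2$, so that
$\kappa(x',r',t)\le cR^{A+2}\kappa(x,r,t)$. Together with \eqref{s4}, this gives \eqref{s1}.

Next, $\frac1C\le F\le\Lambda(1+k)$ by \eqref{cmp} and \eqref{Fk}. Hence \eqref{en} and periodicity imply
$\frac1C\le\kappa\le C(1+r^{-2})$, and \eqref{s2} follows.

Finally, let $g$ be a smooth vector field with $|g|\le\ly$ and $|\nabla\cdot g|\le2$. Then
$|\nabla\cdot(\vp_ig)|\le(A+2)\vp_i$. Since $\lambda\nabla F/F=\nabla H$, integrating by parts in \eqref{dF} shows that
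\[
\big|d\F[g\cdot\nabla F]\big|\le(A+2)\Big(n+\int\vp_2|H|\Big)\le c.
\]
This yields \eqref{s3}, because $r\partial_r\F=d\F[y\cdot\nabla F]$ and
$\dot\F=d\F[D_tF]-\frac1rd\F[v\cdot\nabla F]$ with $\nabla\cdot v=0$.
\qed

We now choose the three parameters. They must be selected in the order $\eps_2$, $\eps_1$, $\theta$.

\begin{lem}\label{lem_grow}
For each $\eps_0>0$ there exist $\eps_1,\eps_2,\theta\in(0,1)$ and $L_2>0$, all depending only on $\eps_0$ and
$\Lambda$, such that
\begin{equation}\label{grow}
\E\le\eps_0m+\frac{L_2}\sigma r^2\dot\F+C\big(r^2+r[v]\big)\qquad\mbox{for all $x\in\R^2$, $r>0$ and }t\in[0,T).
\end{equation}
\end{lem}
\proof
We first estimate $d\F[D_tF]$ from below. Let
\begin{gather*}
I:=\frac1\kappa\int\vp_1F\mu\big(|X|^2+|Y|^2+|Z_{\eps_1}|^2\big),\qquad I_B:=\frac1\kappa\int_BF\mu,\\
M:=\frac1\kappa\int\vp_1F\mu\ly^{-2},\qquad J:=\int\vp_2\lambda\mu\big(|X|^2+|Y|^2\big).
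\end{gather*}
The function $g:=\sqrt{F\mu}$ satisfies $|\nabla g|\le g(|X|+|Y|)$. As $\vp_1\ge\frac12$ in $B$, we also have
$(\int_Bg)^2\le\int_BF\cdot\int_B\mu\le2\pi\kappa m$. By the Poincar\'e inequality in $B$ there is thus an absolute
constant $c_1$ such that
\[
I_B\le c_1(I+m).
\]
Moreover, $M\le L(\eps_1)^2I+I_B$ by \eqref{w3}. If $2c_1\eps_1\le\frac\beta{16}$, Lemma \ref{lem_key} with $w=F$
therefore gives
\[
\frac{r^2}{\sigma\kappa}\int\vp_1D_tF+Cr^2\ge\frac\beta8I-\eps_1I_B\ge\frac\beta{16}I+\eps_1I_B-2c_1\eps_1m
\ge c_2M-2c_1\eps_1m
\]
with some $c_2=c_2(\eps_1)>0$. The same lemma applies to $w=\lambda$, because
$\nabla\ln\lambda=(1-\lambda)\nabla\ln F$. In view of \eqref{dF}, the two estimates add up to
\begin{equation}\label{g1}
\frac{r^2}\sigma d\F[D_tF]\ge\frac\beta8J+c_2M-\Big\{\pi\eps_2+2c_1\eps_1\big(1+\|\vp_2\|_{L^1}\big)\Big\}m-Cr^2.
\end{equation}

Next we show that $\mu$ is small compared to $M$ wherever $\lambda$ is small. Put $b:=\int\vp_1\ly^2$ and
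$\bar k:=(\frac1b\int\vp_1k^p)^{1/p}$. By the H\"older inequality,
\[
\int\vp_1k^p\le\Big(\int\vp_1k^{1+p}\ly^{-2}\Big)^{\frac p{1+p}}b^{\frac1{1+p}},
\qquad\mbox{that is,}\qquad\int\vp_1k^{1+p}\ly^{-2}\ge\bar k\int\vp_1k^p.
\]
Using \eqref{Fk}, we infer that $\bar k\le\Lambda\omega_+M$ and $\kappa\le\Lambda b\bar k^p$. Assume that
$\Lambda b\theta\le1$. At points where $F\le\theta\kappa$ we then have $(k/\bar k)^p\le\Lambda bF/\kappa\le1$. Since
$p\le1$, this entails $k/\bar k\le\Lambda bF/\kappa$, and hence $\mu\le\Lambda^3bMF/\kappa$. At all other points,
$\theta\kappa/F\le1$. Consequently,
\begin{equation}\label{g2}
\frac\mu\lambda=\mu+\frac{\theta\kappa}F\mu\le2\mu+\Lambda^3b\theta M\qquad\mbox{in }\R^2.
\end{equation}

For $s>0$, Young's inequality gives
\[
|\nabla\mu|=\mu|X-Y|\le s\frac\mu\lambda+\frac1{2s}\lambda\mu\big(|X|^2+|Y|^2\big).
\]
By Lemma \ref{lem_poi}, $\int e^{-|y|}\mu\le2\pi m+c_3\E$ with an absolute constant $c_3$. By \eqref{w2},
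$e^{-|y|}\le c_4\vp_2$ with $c_4$ depending on $\Lambda$, but not on $\eps_2$. Thus \eqref{g2} shows that
\[
\E\le4\pi sm+2c_3s\E+2\pi s\Lambda^3b\theta M+\frac{c_4}{2s}J.
\]
Taking $s:=\min\{\frac1{4c_3},\frac{\eps_0}{16\pi}\}$ and $L_2:=\frac{8c_4}{\beta s}$, we arrive at
\begin{equation}\label{g3}
\E\le\frac{\eps_0}2m+4\pi s\Lambda^3b\theta M+L_2\cdot\frac\beta8J.
\end{equation}
Now we fix $\eps_2$ such that $L_2\pi\eps_2\le\frac{\eps_0}4$. Then we fix $\eps_1$ such that
$2c_1\eps_1\le\frac\beta{16}$ and $2L_2c_1\eps_1(1+\|\vp_2\|_{L^1})\le\frac{\eps_0}4$. This determines $b$ and $c_2$, and we
finally fix $\theta$ such that $\Lambda b\theta\le1$ and $4\pi s\Lambda^3b\theta\le L_2c_2$. Then \eqref{grow} follows from
\eqref{g3}, \eqref{g1} and \eqref{s3}.
\qed

\section{H\"older regularity of $u$}\label{sec4}
Let $\zeta:=\partial_1u_2-\partial_2u_1$ and $G_r(x):=\frac1{4\pi r^2}e^{-|x|^2/(4r^2)}$. We measure the oscillation of
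$u$ near $x$ at the scale $r$ by
\[
W(x,r,t):=r\,\big(G_r*\zeta(\cdot,t)\big)(x),
\]
a quantity whose evolution does not involve the pressure. Since $\zeta$ has mean zero, a Fourier expansion shows that
\begin{equation}\label{WL2}
|W(x,r,t)|\le c\,r\Big(\sum_{j\in\mathbb{Z}^2\setminus\{0\}}e^{-2r^2|j|^2}\Big)^{\frac12}\|\zeta(\cdot,t)\|_{L^2(\Omega)}
\le c\|\nabla u(\cdot,t)\|_{L^2(\Omega)}.
\end{equation}
We keep the notation \eqref{mE}. Increments of $u$ are recovered from $W$ as follows.

\begin{lem}\label{lem_rec}
There is an absolute constant $c$ with the following property. If $(x,r,t)$ and $W_0\ge0$ are such that
\begin{equation}\label{rec}
|W(x',r',t)|\le W_0\Big(\frac{r'}r\Big)^{\frac12}\Big(\frac r{r'}+\frac{r'}r+\frac{|x-x'|}r\Big)^{\frac18}
\qquad\mbox{for all $x'\in\R^2$ and }r'>0,
\end{equation}
then $[v]\le cW_0$.
\end{lem}
\proof
The period of $u$ plays no role here, so we may assume that $x=0$ and $r=1$. Fix $y\in\R^2$ and let $R:=\ly$. From
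$G_\rho=G_{\rho/\sqrt2}*G_{\rho/\sqrt2}$ and \eqref{rec} we obtain
\[
|\nabla^jG_\rho*\zeta(\xi)|\le cW_0\,\rho^{-j-\frac12}\Big(\frac1\rho+\rho+R\Big)^{\frac18}
\qquad\mbox{for $|\xi|\le R$, $\rho>0$ and }j\in\{1,2\}.
\]
As $\Delta u=\nabla^\perp\zeta$, we have $\partial_\rho G_\rho*u=2\rho\nabla^\perp G_\rho*\zeta$. Moreover, $G_\rho*u$ tends
to a constant as $\rho\to\infty$. Using $j=1$ for $\rho<R$ and $j=2$ for $\rho>R$, we find that
\[
|v(y)|\le cW_0\int_0^R\rho^{-\frac12}\Big(\frac1\rho+R\Big)^{\frac18}d\rho+cW_0R\int_R^\infty\rho^{-\frac{11}8}d\rho
\le cW_0R^{\frac58},
\]
which implies the claim.
\qed

In the evolution of $W$, the mean viscosity $m$ produces a derivative with respect to $r$. The deviation of $\mu$
from $m$ enters only through $\E$.

\begin{lem}\label{lem_W}
There is an absolute constant $c$ such that for all $(x,r,t)$,
\[
\Big|r^2\dot W-\frac{\nu m}4\big(r\partial_rW-W\big)\Big|\le c\big(\nu\E+r[v]\big)[v].
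\]
\end{lem}
\proof
Fix $(x,r,t)$, and regard $\bar u:=u(x,t)$ and $m$ as constants. In the original variables,
\[
\zeta_t+\bar u\cdot\nabla\zeta-\frac{\nu m}2\Delta\zeta
={\rm curl}\,\nabla\cdot\Big\{\nu(\mu-m)\D u-(u-\bar u)\otimes(u-\bar u)\Big\}.
\]
We convolve with $r^3G_r$ and evaluate at $x$. Since $r\partial_rW-W=2r^3\Delta G_r*\zeta$, the left-hand side becomes
the expression to be estimated. In the variable $y$, the right-hand side becomes
\[
\int_{\R^2}\mathcal G:\Big\{\nu(\mu-m)\D_yv-r\,v\otimes v\Big\}dy,
\]
where each entry of the matrix $\mathcal G$ is, up to sign, a second derivative of $G_1$. We integrate by parts once in
the first summand. As $(|\mathcal G|+|\nabla\mathcal G|)\ly^2\le ce^{-|y|}$, the modulus of the integral is at most
\[
c\nu[v]\int_{\R^2}e^{-|y|}\big(|\mu-m|+|\nabla_y\mu|\big)dy+cr[v]^2.
\]
Lemma \ref{lem_poi} completes the proof.
\qed

We can now combine these observations with Section \ref{sec3}. This is the only place where \eqref{Pr} is needed.

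\begin{lem}\label{lem_u}
There exists $\eps_\star(\Lambda)>0$ such that if \eqref{Pr} holds, then
\begin{equation}\label{uH}
\|u(\cdot,t)\|_{C^{3/8}(\Omega)}\le C\qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{lem}
\proof
By Lemma \ref{lem_rec} and Lemma \ref{lem_W} there is an absolute constant $c_0$ with the following property.
If $W=W(x,r,t)\ne0$, if $r\partial_rW/W\le\frac58$, and if \eqref{rec} holds with $W_0=|W|$, then
\begin{equation}\label{u1}
[v]\le c_0|W|\qquad\mbox{and}\qquad r^2\frac{\dot W}W\le-\frac3{32}\nu m+c_0\nu\E+c_0r|W|.
\end{equation}
We apply Lemma \ref{lem_grow} with $\eps_0:=\frac1{32c_0}$. This fixes $\F$, and the resulting constants $L_1$ and $L_2$
depend only on $\Lambda$. Let
\[
\eps_\star(\Lambda):=\frac\eta{8c_0L_1L_2}\qquad\mbox{and}\qquad\delta:=\frac{c_0L_2\nu}\sigma.
\]
Then $\delta L_1\le\frac18$ by \eqref{Pr} and \eqref{par}. With a constant $C_1>0$ to be chosen, we consider
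\[
Q(x,r,t):=r^{-\frac12}|W(x,r,t)|\,e^{-\delta\F(x,r,t)-h(t)},\qquad
h(t):=C_1\int_0^t\Big(1+\|\nabla u(\cdot,s)\|_{L^2(\Omega)}^2\Big)ds.
\]
Let $T'\in(0,T)$. Uniformly for $x\in\Omega$ and $t\le T'$, we have $W=O(r)$ as $r\to0$, and $W$ is bounded as
$r\to\infty$. Since $\F$ is bounded from below, $Q$ attains its maximum over $\Omega\times(0,\infty)\times[0,T']$.

Suppose that this maximum is positive and is attained at a point $(x,r,t)$ with $t>0$. Then $\nabla_xQ=0$,
$\partial_rQ=0$ and $\partial_tQ\ge0$ at this point. By \eqref{s3}, these conditions give
\[
\frac{r\partial_rW}W=\frac12+\delta r\partial_r\F\le\frac58\qquad\mbox{and}\qquad h'(t)\le\frac{\dot W}W-\delta\dot\F.
\]
Moreover, the inequality $Q(x',r',t)\le Q(x,r,t)$ and \eqref{s1} imply \eqref{rec} with $W_0=|W|$. Thus \eqref{u1} holds.
On the other hand, \eqref{grow} and the first part of \eqref{u1} show that
\[
c_0\nu\E\le\frac{\nu m}{32}+\delta r^2\dot\F+C\big(r^2+r|W|\big).
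\]
Hence the terms containing $\dot\F$ cancel. Using $m\ge\mu_\star$, Young's inequality and \eqref{WL2}, we obtain
\[
h'(t)\le-\frac{\nu\mu_\star}{16r^2}+C+C\frac{|W|}r\le C(1+W^2)\le C_2\Big(1+\|\nabla u(\cdot,t)\|_{L^2(\Omega)}^2\Big),
\]
where $C_2$ is independent of $C_1$ and $T'$. For $C_1:=C_2+1$ this is a contradiction.

With this choice we therefore have $Q\le\sup Q(\cdot,\cdot,0)<\infty$ for all $t<T$. As $h$ is bounded by \eqref{en},
we conclude from \eqref{s2} that
\[
|W(x',r',t)|\le C(r')^{\frac12}\max\Big\{1,\frac1{r'}\Big\}^{\frac18}\qquad\mbox{for all $x'\in\R^2$, $r'>0$ and }t\in[0,T).
\]
For any $x\in\R^2$ and $r\in(0,1]$, \eqref{rec} is thus valid with $W_0=Cr^{3/8}$. By Lemma \ref{lem_rec},
$|u(x+ry,t)-u(x,t)|\le Cr^{3/8}$ whenever $|y|\le1$. Since $\io u$ is constant in time, \eqref{uH} follows.
\qed

\section{Bounds for $k$ and $\omega$. Proof of Theorem \ref{theo1}}\label{sec5}
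In this section we assume \eqref{Pr}, and all derivatives and integrals refer to the original variables.

\subsection{Boundedness and H\"older continuity of $k$ and $\omega$}
Lemma \ref{lem_u} yields a Morrey-type estimate for the source in the equation for $k$. It is important that the
constant in it does not depend on the size of $k$.

\begin{lem}\label{lem_mor}
There exists $C>0$ with the following property. If $K\ge1$, $\rho\in(0,1]$ and $0\le t_1<t_2<T$ are such that
$t_2-t_1\le\rho^2/K$ and $k\le K$ in $\Omega\times[t_1,t_2]$, then
\[
\int_{t_1}^{t_2}\!\!\int_{B_\rho(x_0)}\mu|\D u|^2\le C\rho^{\frac{11}4}\qquad\mbox{for all }x_0\in\R^2.
\]
\end{lem}
\proof
Let $\chi(x):=(1+|x-x_0|^2/\rho^2)^{-2}$, so that $|\nabla\chi|\le2\chi/\rho$ and $\int_{\R^2}\chi=\pi\rho^2$. Fix a real
even $\phi\in C_0^\infty(\R^2)$ with $\phi=1$ near the origin, and let $S$ be the Fourier multiplier with symbol
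$\phi(\rho\xi)$. By \eqref{uH}, the solenoidal field $\tilde u:=u-Su$ satisfies
\begin{equation}\label{m1}
|\tilde u|+\rho|\nabla Su|\le C\rho^{\frac38}.
\end{equation}
With $\mathbb T:=\nu\mu\D u-u\otimes u$, it solves
\[
\tilde u_t=\nabla\cdot\mathbb T-\nabla\cdot S\mathbb T-\nabla\tilde P,\qquad\mbox{where}\qquad
\tilde P:=(1-S)\Delta^{-1}\nabla\cdot(\nabla\cdot\mathbb T).
\]
The maps $\mathbb T\mapsto\rho\nabla\cdot S\mathbb T$ and $\mathbb T\mapsto\tilde P$ are bounded on $L^2(\R^2)$, uniformly in
$\rho$. Their symbols are smooth of order zero, so their kernels are bounded by $c\rho^3|x|^{-5}$ for $|x|\ge\rho$. Also,
$\chi(x)\le c(1+|x-x'|/\rho)^4\chi(x')$. Decomposing $\R^2$ into squares of side $\rho$ and using Young's convolution
inequality, we hence see that
\begin{equation}\label{m2}
\int_{\R^2}\chi\Big(\rho^2|\nabla\cdot S\mathbb T|^2+\tilde P^2\Big)\le c\int_{\R^2}\chi|\mathbb T|^2
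\le CK\int_{\R^2}\chi\mu|\D u|^2+C\rho^2.
\end{equation}
Testing the equation for $\tilde u$ by $\chi\tilde u$ gives
\begin{align*}
\frac12\frac d{dt}\int_{\R^2}\chi|\tilde u|^2+\nu\int_{\R^2}\chi\mu|\D u|^2
&=\int_{\R^2}\chi(u\otimes u):\D u+\int_{\R^2}\mathbb T:\big(\chi\nabla Su-\tilde u\otimes\nabla\chi\big)\\
&\quad-\int_{\R^2}\chi\tilde u\cdot(\nabla\cdot S\mathbb T)+\int_{\R^2}\tilde P\,\tilde u\cdot\nabla\chi.
\end{align*}
Since $\mu\ge\mu_\star$, the first integral on the right is at most $\frac\nu4\int\chi\mu|\D u|^2+C\rho^2$. By \eqref{m1}
and \eqref{m2}, the sum of the others is at most
\[
C\rho^{\frac38}\Big(\int_{\R^2}\chi|\mathbb T|^2\Big)^{\frac12}\le\frac\nu4\int_{\R^2}\chi\mu|\D u|^2+CK\rho^{\frac34}.
\]
The claim follows on integrating over $(t_1,t_2)$, because $\int\chi|\tilde u|^2\le C\rho^{11/4}$.
\qed

Where $k$ is comparable to its maximum, its equation is uniformly parabolic after a rescaling of time. We can
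therefore use linear theory.

\begin{lem}\label{lem_k}
There exist $\vartheta\in(0,1)$ and $C>0$ such that
\[
\|k(\cdot,t)\|_{C^\vartheta(\Omega)}+\|\omega(\cdot,t)\|_{C^\vartheta(\Omega)}\le C\qquad\mbox{for all }t\in[0,T).
\]
\end{lem}
\proof
We first show that $k$ is bounded. Given $T'<T$, let $K=k(x_0,t_0)$ be the maximum of $k$ over $\Omega\times[0,T']$. We
may assume that $K>\max\{1,2\max k_0\}$. Choose a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,\frac K2]$,
$0\le\Phi'\le1$ and $\Phi(K)\ge\frac K4$. Choose also a smooth function $\tilde k$ on $\Omega\times[0,T']$ with values in
$[\frac K4,K]$ which agrees with $k$ where $k\ge\frac K2$. Then $w:=\Phi(k)$ satisfies
\[
w_t+u\cdot\nabla w-\alpha_3\nabla\cdot\Big(\frac{\tilde k}\omega\nabla w\Big)\le\alpha_4\mu|\D u|^2.
\]
Let $t_1:=\max\{0,t_0-\frac1K\}$, and use $K(t-t_1)$ as the time variable on $[t_1,t_0]$. The diffusion coefficient becomes
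$\alpha_3\tilde k/(K\omega)$, the drift becomes $u/K$, and the source becomes $\alpha_4\mu|\D u|^2/K$. By \eqref{cmp},
\eqref{uH} and Lemma \ref{lem_mor}, we can apply Lemma \ref{lem_lin} with $\tau:=K(t_0-t_1)$ and with $R$ and $M$
independent of $K$ and $T'$. Here either $t_1=0$ and $w(\cdot,t_1)\equiv0$, or $\tau=1$ and
$\io w(\cdot,t_1)\le\io k(\cdot,t_1)\le C$. In both cases $\frac K4\le w(x_0,t_0)\le C$.

Hence $k$ is bounded in $\Omega\times[0,T)$, and the equations for $k$ and $\omega$ are uniformly parabolic with bounded
drift. Their sources $\alpha_4\mu|\D u|^2-k\omega$ and $-\alpha_2\omega^2$ satisfy \eqref{lin1} with a uniform constant.
This follows from Lemma \ref{lem_mor} on splitting a time interval of length $\rho^2$ into a bounded number of pieces.
For $t\ge\frac T2$, the claim now results from the second part of Lemma \ref{lem_lin}, applied on $[t-\tau,t]$ with
$\tau:=\min\{1,\frac T2\}$. For $t\le\frac T2$ it is clear from Lemma \ref{lem_loc}.
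\qed

\subsection{Proof of Theorem \ref{theo1}}
With a modulus of continuity available for all components, a standard energy estimate suffices to conclude.

\medskip\noindent{\sc Proof} of Theorem \ref{theo1}.\quad
Take $\eps_\star(\Lambda)$ from Lemma \ref{lem_u}, and suppose that $T=\tm<\infty$. By Lemma \ref{lem_u} and Lemma
\ref{lem_k}, $U:=(u,\omega,k)$ is bounded in $L^\infty((0,T);C^\vartheta(\Omega))$ for some $\vartheta>0$. We write
$U=(U-G_\rho*U)+G_\rho*U$. The first summand is uniformly small if $\rho$ is small, and for fixed $\rho$ all spatial
derivatives of the second are bounded. Applying the Gagliardo--Nirenberg inequality to the first summand, for each $\eps>0$
we thus find $C(\eps)\ge1$ such that
\begin{equation}\label{GN}
\|\nabla^jU\|_{L^{10/j}(\Omega)}\le\Big(\eps\|\nabla^5U\|_{L^2(\Omega)}+C(\eps)\Big)^{\frac j5}
\qquad\mbox{for all $j\in\{1,2,3,4\}$ and }t\in(0,T).
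\end{equation}
We apply $\nabla^4$ to \eqref{0}, test by $\nabla^4U$, and integrate by parts once in the diffusive, convective and source
terms. The pressure drops out. As $\mu\ge\mu_\star$, and as $U$ and $\frac1\omega$ are bounded, Young's inequality leads to
\[
\frac d{dt}\io|\nabla^4U|^2+\frac1C\io|\nabla^5U|^2\le C+C\sum\io\prod_i|\nabla^{j_i}U|^2.
\]
Here the sum extends over all finite families $(j_i)$ with $1\le j_i\le4$ and $\sum_ij_i\le5$. By the H\"older inequality
and \eqref{GN}, the right-hand side is at most $C(\eps\|\nabla^5U\|_{L^2(\Omega)}+C(\eps))^2$. Choosing $\eps$ small, we
obtain $\frac d{dt}\io|\nabla^4U|^2\le C$ on $(0,T)$. This contradicts \eqref{ext}. Hence $\tm=\infty$, and the remaining
assertions are contained in Lemma \ref{lem_loc}.
\qed

\section{Appendix: Two auxiliary lemmata}
We record two standard facts in the form used above. The first is a weighted Poincar\'e inequality.

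\begin{lem}\label{lem_poi}
There is an absolute constant $c$ such that every $f\in C^1(\R^2)$, with mean value $f_B$ over the unit disk $B$, satisfies
\[
\int_{\R^2}e^{-|y|}|f-f_B|\,dy\le c\int_{\R^2}e^{-|y|}|\nabla f|\,dy.
\]
\end{lem}
\proof
For unit vectors $\xi$ and $\frac12<\rho_0<1<\rho$ we have
$|f(\rho\xi)-f_B|\le|f(\rho_0\xi)-f_B|+\int_{1/2}^\rho|\nabla f(s\xi)|ds$. We multiply by $\rho e^{-\rho}$ and integrate with
respect to $\rho$, $\rho_0$ and $\xi$. Since $\int_s^\infty\rho e^{-\rho}d\rho\le3se^{-s}$ for $s\ge\frac12$, the claim
follows from the Poincar\'e inequality in $L^1(B)$.
\qed

The second concerns linear parabolic equations with sources in a Morrey class.

\begin{lem}\label{lem_lin}
For each $R\ge1$ there exist $c(R)>0$ and $\vartheta=\vartheta(R)\in(0,\frac12]$ with the following property. Let
$\tau\in(0,1]$ and $M\ge0$. Let $a,b,f$ and $w$ be smooth in $\Omega\times[0,\tau]$, with $\frac1R\le a\le R$, $|b|\le R$ and
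\begin{equation}\label{lin1}
\int_{(\tau-\rho^2)_+}^\tau\int_{B_\rho(x)}|f|\le M\rho^{\frac{11}4}\qquad\mbox{for all $x\in\R^2$ and }\rho\in(0,1].
\end{equation}
If $w_t+b\cdot\nabla w-\nabla\cdot(a\nabla w)\le f$, then
\[
w(\cdot,\tau)\le c(R)\big(\tau^{-1}\|w(\cdot,0)\|_{L^1(\Omega)}+M\big).
\]
If $w_t+b\cdot\nabla w-\nabla\cdot(a\nabla w)=f$, then
\[
\|w(\cdot,\tau)\|_{C^\vartheta(\Omega)}\le c(R)\big(\tau^{-2}\|w(\cdot,0)\|_{L^1(\Omega)}+M\big).
\]
\end{lem}
\proof
Let $\Gamma$ be the fundamental solution on $\R^2$. By Aronson's Gaussian bound (\cite{Aro}) and the interior H\"older
estimate (\cite{AS}), there are $c>0$ and $\vartheta\in(0,\frac12]$, depending only on $R$, such that with
$g_s(x):=\frac cse^{-|x|^2/(cs)}$ we have $0\le\Gamma(x,\tau;\xi,\tau-s)\le g_s(x-\xi)$ and
\[
|\Gamma(x,\tau;\xi,\tau-s)-\Gamma(x',\tau;\xi,\tau-s)|\le|x-x'|^\vartheta s^{-\frac\vartheta2}\big(g_s(x-\xi)+g_s(x'-\xi)\big)
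\]
for $0<s\le\tau$. We split the time integral into the ranges $4^{-j-1}<s\le4^{-j}$, and in each of them we cover $\R^2$ by
disks of radius $2^{-j}$. Then \eqref{lin1} gives
\[
\int_0^\tau\!\!\int_{\R^2}s^{-\frac\vartheta2}g_s(x-\xi)|f(\xi,\tau-s)|\,d\xi\,ds
\le cM\sum_{j\ge0}2^{-j(\frac34-\vartheta)}\le cM.
\]
By periodicity, also $g_\tau*|w(\cdot,0)|\le c\tau^{-1}\|w(\cdot,0)\|_{L^1(\Omega)}$. Both assertions now follow from
Duhamel's formula and the comparison principle.
\qed

\end{document}
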